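# Recovering Average Preferences From Response Times When Stopping Rules Differ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what choices and response times reveal about a population whose members differ both in their preferences and in how they decide to stop deliberating. In the Drift Diffusion Model with arbitrary agent-specific collapsing boundaries, weighting each choice by the inverse square root of its response time recovers utilitarian welfare up to an explicit factor. No method based on one response per agent achieves a better factor. The factor tends to $\pi/2$ for close comparisons, and is below 3 when error rates are at least 1%. With constant agent-specific boundaries, one response does not identify even the sign of the average preference. Two responses identify the joint distribution of preferences and boundaries, and three identify non-decision times as well. When drifts and boundaries lie in a compact set, two responses give the average preference at the rate $n^{-1/2+o(1)}$.

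## 1 Introduction

Alice and Bob are asked to choose between $x$ and $y$. Alice picks $x$ after one second, and Bob picks $y$ after four. A vote count calls this a tie. An analyst who reads quick decisions as strong preferences will favor $x$. But Bob may care as much as Alice does, and merely be the more careful of the two. This confounding of intensity with caution is a basic obstacle to using response times in welfare analysis, or in learning a reward function from a pool of annotators.

In the Drift Diffusion Model (DDM), intensity is the drift of an evidence process, and caution is the boundary at which the process is stopped. Echenique, Fallah and Jordan (2025) estimate the drift of a single agent with a constant boundary. Echenique, Fallah, Huang and Jordan (2026) let drifts vary across anonymous agents. They estimate the average drift consistently, provided that everyone has the same constant boundary, and list heterogeneous boundaries as a next step. We study what can be learned when each agent has her own boundary, related in an arbitrary way to her preferences.

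Our first idea comes from units of measurement. When evidence has unit variance, a drift is measured in $1/\sqrt{\text{time}}$. This suggests recording a choice $z\in\{1,-1\}$ made at time $t$ as $z/\sqrt t$, so that Alice counts twice as much as Bob. Scaling explains why this statistic can ignore an agent's overall pace. Theorem 1 shows that the shape of her boundary also matters little. For every nonincreasing boundary, the expectation of $z/\sqrt t$ is the drift times a weight that lies between two sharp bounds.

These weights lead to a voting rule that approximates utilitarian welfare for any number of alternatives. Theorem 2 shows that its guarantee is exactly the best possible with one response per agent. The competing rules may use the entire joint distribution of choices and times.

We then ask how much more data exact recovery requires. For constant boundaries, a second response from each agent is necessary and sufficient (Theorems 2 and 3). A third accommodates agent-specific non-decision times. Two responses reveal little about any one agent. Even so, they can be combined into a nearly unbiased measurement of her drift that requires no estimate of her boundary (Theorem 4). Averaging these measurements gives a nearly parametric rate.

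**Related Literature.** The closest work is the pair of papers cited above. The second derives an unbiased estimator of the drift for a known boundary. We use a rescaled version of the numerator of that estimator in the last step of the proof of Proposition 1. Fudenberg et al. (2020) identify a time-varying boundary from the full response distribution of one agent. Sawarni et al. (2025) develop orthogonal losses for learning a common preference.

Our welfare criterion follows Gölz, Haghtalab and Yang (2025). They find the optimal distortion of choice-only methods under a common logit temperature, and show that the maximal lotteries of Fishburn (1984) attain it. We borrow their passage from linear bounds on margins to a welfare guarantee, and their device of hiding one good alternative. Our contribution is the bounds themselves and a construction that matches entire response-time distributions.

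Fudenberg, Strack and Strzalecki (2018) show that collapsing boundaries arise from optimal sampling, and that they make early decisions more accurate than late ones. We use the latter fact repeatedly. Doerks, Ekström and Wang (2026) compare optimal sequential tests with fixed-sample tests, whereas Lemma 1 below concerns every collapsing boundary. Alós-Ferrer, Fehr and Netzer (2021) and Benkert, Liu and Netzer (2024) obtain inferences from monotone relations between utility and time, without a diffusion model.

Theorem 3 has a precedent in duration analysis. Alvarez, Borovičková and Shimer (2024) use two spells per worker to identify mixtures of inverse Gaussian laws, up to the sign of the drift; see also Abbring (2012). Those models have one barrier. With two barriers the densities are theta series, and we use a different argument. The duality in the proof of Theorem 4 is standard in the estimation of linear functionals (Donoho and Liu, 1991; Juditsky and Nemirovski, 2009).

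## 2 Problem Formulation

An agent with utility $u$ is offered a pair $(x,y)$. She observes
$$W_s=vs+B_s,\qquad v=u(x)-u(y),$$
where $B$ is a standard Brownian motion. As in Echenique et al. (2026), utilities are compared across agents in units of evidence noise.

A *collapsing boundary* is a nonincreasing, right-continuous function $b:[0,\infty)\to[0,\infty]$ that has $b(0)>0$ and is not identically infinite. The agent stops at
$$\tau=\inf\{s:|W_s|\ge b(s)\}$$
and chooses $z=\operatorname{sign}(W_\tau)$, with $z=1$ meaning $x$. Unless stated otherwise, her response time is $t=\tau$. Her *error rate* is the probability of her less likely choice.

Constant boundaries form one special case. Another is a *deadline* $T$, for which $b=\infty$ before $T$ and $b=0$ from $T$ on.

A *population* is a distribution over agents. Each agent has a utility $u:\mathcal A\to[0,\infty)$ on a finite set $\mathcal A$, and a collapsing boundary for each unordered pair. The dependence between utilities and boundaries is unrestricted. We assume that welfare $U(x)=\mathbb E[u(x)]$ is finite and that $\mathbb E[t^{-1/2}]<\infty$ on every pair. Pairs are assigned independently of agents.

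## 3 Learning with One Response

### 3.1 The Square-Root Weight

For $v\ne0$, define the weight that the statistic $z/\sqrt t$ places on an agent's drift:
$$\kappa(v,b)=\frac{\mathbb E[z/\sqrt t\,]}{v}.$$
Let $\Phi$ be the standard normal distribution function, and set
$$\ell(\eta)=\frac{1-2\eta}{\Phi^{-1}(1-\eta)},\qquad 0<\eta<\tfrac12 .$$
This function is increasing and tends to $\sqrt{2/\pi}$ as $\eta\to\frac12$.

**Theorem 1.** *For every $v\neq0$ and every collapsing boundary, with error rate $\eta$,*
$$\ell(\eta)\le\kappa(v,b)\le\sqrt{\pi/2}.$$
*Deadlines attain the lower bound. Constant boundaries approach the upper bound as $bv\to0$.*

The proof is in Section 5.1. The lower bound rests on the following comparison.

**Lemma 1.** *If $v>0$ and the boundary is collapsing, then $\mathbb P(z=1)\ge\Phi\big(v\sqrt{\mathbb E[\tau]}\big)$.*

Thus, among collapsing boundaries with a given mean duration, the deadline is the least accurate.

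### 3.2 Optimal Distortion

Call a population *$\eta$-noisy* if every agent has error rate at least $\eta$ on every pair. Its *data* consist, for each pair, of the law of $(z,t)$ for a randomly drawn agent. A *rule* maps data to a lottery $p$ on $\mathcal A$, whose welfare is $U(p)=\sum_xp(x)U(x)$. The *distortion* of a rule is the supremum of $\max_xU(x)/U(p)$ over all finite $\mathcal A$ and all $\eta$-noisy populations.

The *square-root rule* computes the skew-symmetric margins $M(x,y)=\mathbb E[z/\sqrt t\,]$. It returns a lottery with $\sum_xp(x)M(x,y)\ge0$ for all $y$, which exists by the minimax theorem. Define
$$D(\eta)=\sqrt{\frac\pi2}\;\frac{\Phi^{-1}(1-\eta)}{1-2\eta}.$$

**Theorem 2.** *Fix $\eta\in(0,\frac12)$.*

*(a) In every $\eta$-noisy population, the square-root rule achieves $U(p)\ge\max_xU(x)/D(\eta)$. If the margins are replaced by skew-symmetric estimates with error at most $\varepsilon$, the guarantee falls by at most $\varepsilon$.*

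*(b) For every $D'<D(\eta)$ and every $\mathcal A$ with $|\mathcal A|\geq 2$, there are $\eta$-noisy populations $(\Pi_x)_{x\in\mathcal A}$ with identical data such that, in $\Pi_x$, we have $U(x)>D'U(y)$ for all $y\ne x$. Consequently, no rule has distortion below $D(\eta)$.*

*(c) With two alternatives and no lower bound on error rates, such populations exist for every finite $D'$, and all their boundaries can be taken constant.*

The optimal distortion grows slowly as errors become rare:

| $\eta$ | $\to 1/2$ | $0.1$ | $0.01$ | $0.001$ | $\to0$ |
|---|---|---|---|---|---|
| $D(\eta)$ | $\pi/2$ | $2.01$ | $2.98$ | $3.88$ | $\sim\sqrt{\pi\log(1/\eta)}$ |

For comparison, take utilities in $[0,1]$ and constant boundaries of at most $\beta/2$, so that $\eta=1/(1+e^\beta)$. Choice-only methods have distortion at least $\beta/2$, even if everyone has boundary $\beta/2$ (Gölz et al., 2025). The square-root rule has distortion at most $(1+o(1))\sqrt{\pi\beta}$ as $\beta\to\infty$, however the boundaries vary.

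**Remark 1.** Suppose that $t=\tau+t_0$, where the non-decision time $t_0\geq0$ is independent of the agent's evidence and satisfies $\mathbb E[t_0]\le\rho\,\mathbb E[\tau]$ for each agent. The proof of Theorem 1 then gives the same upper bound, and the lower bound $\ell(\eta)/\sqrt{1+\rho}$. The square-root rule therefore has distortion at most $D(\eta)\sqrt{1+\rho}$.

## 4 Learning with Repeated Responses

We now fix a pair of alternatives and take boundaries to be constant. An agent's type is $(v,b)\in\mathbb R\times(0,\infty)$, drawn from an unknown distribution $G$. She responds more than once, independently conditional on her type.

### 4.1 Identification

**Theorem 3.** *Consider type distributions that satisfy $\mathbb E\big[(1+b^6)e^{2|bv|}\big]<\infty$.*

*(a) The law of two responses determines $G$.*

*(b) Suppose that the type also includes a non-decision time $t_0\ge0$, which is added to each of the agent's decision times. Then the law of three responses determines the joint distribution of $(v,b,t_0)$.*

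The populations constructed for Theorem 2(c) satisfy this moment condition. Within this class, therefore, exactly two responses are needed to identify the average drift, or even its sign.

Some restriction on the shape of the boundary is unavoidable. Under a common deadline $T$, a sample of $k$ responses per agent reveals only $k$ moments of $\Phi(v\sqrt T)$.

### 4.2 A Nearly Parametric Rate

Let $K=[-V,V]\times[b_0,b_1]$, where $V>0$ and $0<b_0\le b_1<\infty$. For a finite signed measure $\nu$ on $K$, let $P\nu$ be the corresponding mixture of the densities of two responses. Write $\|\nu\|$ for the total variation norm. Our main technical result says that the average drift is an almost Lipschitz function of the observed distribution.

**Proposition 1.** *For every $\delta\in(0,1)$ there is $C=C(\delta,K)$ such that, for every $\nu$,*
$$\Big|\int v\,d\nu\Big|\le C\,\|P\nu\|_{1}^{1-\delta}\,\|\nu\|^{\delta}.$$

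**Theorem 4.** *For every $\delta>0$ there is $C=C(\delta,K)$ with the following property. For each $\varepsilon\in(0,1)$, some function $h$ of two responses satisfies*
$$|h|\le C\varepsilon^{-\delta},\qquad \sup_{(v,b)\in K}\big|\mathbb E_{v,b}[h]-v\big|\le\varepsilon .$$
*Taking $\varepsilon=n^{-1/2}$ and averaging $h$ over $n$ agents estimates $\mathbb E_G[v]$ with mean squared error $O(n^{-1+\delta})$, uniformly over all $G$ on $K$.*

The exponent cannot be improved, since the minimax squared error is of order $1/n$ even when drifts are observed directly. The function $h$ does not depend on $G$. Its two defining conditions are linear constraints that involve only $K$, $\delta$ and $\varepsilon$.

**Remark 2 (linear preferences).** Suppose that agent $i$ answers the pair $(x_i,y_i)$ twice, with drift $(x_i-y_i)^\top w_i$. The vectors $w_i\in\mathbb R^d$ have mean $\bar w$ and are independent of the pairs. Her boundary may depend on $w_i$ and on the pair, as long as her type lies in $K$.

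Let $\hat w$ be the least squares coefficient of $h$ on $x_i-y_i$, and let $\hat\Sigma=\frac1n\sum_i(x_i-y_i)(x_i-y_i)^\top$. The fitted values are a projection of rank at most $d$, so
$$\mathbb E\|\hat w-\bar w\|_{\hat\Sigma}^2\le \frac{d\,\|h\|_\infty^2}{n}+\varepsilon^2=O(d\,n^{-1+\delta}).$$
Up to the factor $n^\delta$, this is the rate that Echenique et al. (2025) obtain for a single agent.

We do not prove a rate in the presence of non-decision times, or that three responses are necessary there. The populations in Theorem 2(c) are not compactly supported, so they do not settle what one response identifies on $K$.

## 5 Proofs

### 5.1 Proofs From Section 3

Fix a collapsing boundary. By symmetry we may take $v>0$. Write $\mathbb E_r$ for expectation under drift $r$, and put $Y=|W_\tau|$. Then $Y>0$ almost surely, and both $\tau$ and $\tau^{-1/2}$ are integrable.

Under zero drift, $z$ is a fair coin independent of $(\tau,Y)$. By Girsanov's theorem, the likelihood ratio of drift $r$ is $e^{rzY-r^2\tau/2}$. Hence, for $f=f(\tau,Y)$,
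$$\mathbb E_r[f]=\mathbb E_0\big[f\cosh(rY)e^{-r^2\tau/2}\big],\qquad \mathbb E_r[zf]=\mathbb E_r[f\tanh(rY)].\tag{1}$$

Since $b(\tau)\le Y\le b(\tau-)$, later stopping never comes with a larger $Y$. Call $f$ *monotone* if it is nonincreasing in $\tau$ and nondecreasing in $Y$. Any two monotone functions are similarly ordered on the set of stopping points. By Chebyshev's association inequality, they are nonnegatively correlated under every drift.

#### Proof of Lemma 1

Let $T=\mathbb E_v[\tau]$ and $c=b(T)$. If $c=0$ then $\tau\le T$, and if $c=\infty$ then $\tau\ge T$. In either case $\tau=T$ almost surely and equality holds. So assume $0<c<\infty$.

Let $g(s,y)$ be the $N(0,s)$ density. Let $q(s,y)$ be the probability that a Brownian bridge from $0$ to $y$, of duration $s$, stays strictly inside the boundary before time $s$. The strong Markov property gives
$$p(s,y):=g(s,y)q(s,y)=g(s,y)-\mathbb E_0[g(s-\tau,y-W_\tau);\tau<s].$$
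Anderson's (1955) inequality states that translating a symmetric convex set cannot increase its centered Gaussian measure. The paths that stay inside the boundary form such a set. Thus $q(s,y)\le q(s,0)$, and so $p(s,y)\le p(s,0)$.

Define
$$A(s)=ve^{-v^2s/2}p(s,0),\qquad A_0(s)=ve^{-v^2s/2}g(s,0),\qquad S(s)=\mathbb P_v(\tau\ge s).$$
Using $v\int_0^\infty e^{-v^2s/2}g(s,y)\,ds=e^{-v|y|}$ and (1), we obtain
$$\int_0^\infty A=1-\mathbb E_0[e^{-vY-v^2\tau/2}]=\mathbb E_0[\sinh(vY)e^{-v^2\tau/2}]=\mathbb E_v[z].$$
Direct integration gives $\int_0^TA_0=2\Phi(v\sqrt T)-1$.

Set $\gamma=v^2/(2\sinh vc)$. For $s>T$, the function $p(s,\cdot)$ is supported in $[-c,c]$. Therefore
$$S(s)=e^{-v^2s/2}\int\cosh(vy)\,p(s,y)\,dy\le A(s)/\gamma .$$
For $s<T$, we have $Y\ge c$ on $\{\tau<s\}$. Also $\sup_{s'} g(s',Y)=1/(\sqrt{2\pi e}\,Y)\le1/(2c)$ on that event. Therefore
$$A_0(s)-A(s)\le\frac v{2c}\,\mathbb E_0[e^{-v^2\tau/2};\tau<s]\le\frac{v\,(1-S(s))}{2c\cosh vc}\le\gamma\,(1-S(s)).$$
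Combining the two bounds,
$$\mathbb E_v[z]-\big(2\Phi(v\sqrt T)-1\big)=\int_T^\infty A-\int_0^T(A_0-A)\ge\gamma\Big(\int_0^\infty S-T\Big)=0.\qquad\square$$

#### Proof of Theorem 1

**Lower bound.** Both $\tanh(vY)$ and $\tau^{-1/2}$ are monotone. By (1), association and Jensen's inequality,
$$\mathbb E_v[z/\sqrt\tau\,]\ge\mathbb E_v[\tanh(vY)]\,\mathbb E_v[\tau^{-1/2}]\ge\frac{1-2\eta}{\sqrt{\mathbb E_v[\tau]}}.$$
Lemma 1 gives $v\sqrt{\mathbb E_v[\tau]}\le\Phi^{-1}(1-\eta)$, which proves the bound. For a deadline, every step is an equality.

**Upper bound.** Put $r=r(k)=\sqrt{v^2+k^2}$. The identity $\tau^{-1/2}=\sqrt{2/\pi}\int_0^\infty e^{-k^2\tau/2}dk$ and (1) give
$$\mathbb E_v[z/\sqrt\tau\,]=\sqrt{\frac2\pi}\int_0^\infty\mathbb E_{r}\Big[\frac{\sinh(vY)}{\cosh(rY)}\Big]dk.\tag{2}$$
For $r'>r$, the likelihood ratio of $(\tau,Y)$ is
$$\frac{\cosh(r'Y)}{\cosh(rY)}\,e^{-(r'^2-r^2)\tau/2},$$
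which is monotone. Hence $Y$ is stochastically nondecreasing in $r$. By quantile coupling, it suffices to show that every positive nondecreasing function $y(k)$ satisfies
$$\int_0^\infty\frac{\sinh(vy(k))}{\cosh(r(k)y(k))}\,dk\le\frac{\pi v}2.\tag{3}$$
We use the following lemma, proved in the appendix.

**Lemma 2.** *Let $H(k,y)=v\arcsin\big(\cosh(vy)/\cosh(r(k)y)\big)$. For $k,y>0$, we have $-\partial_kH\ge\sinh(vy)/\cosh(r(k)y)$.*

The function $H$ is nonnegative and nonincreasing in $y$, and $H(0,y)=\pi v/2$. Suppose that $y(k)=y_i$ on $[k_i,k_{i+1})$, with $k_0=0$. The integral in (3) is then at most
$$\sum_i\big[H(k_i,y_i)-H(k_{i+1},y_i)\big]\le\sum_i\big[H(k_i,y_i)-H(k_{i+1},y_{i+1})\big]\le\frac{\pi v}{2}.$$
Approximation by step functions and Fatou's lemma give (3) in general.

**Constant boundaries.** Here (2) becomes, with $\beta=bv$,
$$\kappa=\sqrt{\frac2\pi}\,\frac{\sinh\beta}{\beta}\int_0^\infty\frac{dk}{\cosh\sqrt{\beta^2+k^2}}.\tag{4}$$
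This tends to $\sqrt{\pi/2}$ as $\beta\to0$. $\square$

#### Proof of Theorem 2

**Part (a).** Theorem 1 places every weight in $[\ell(\eta),\sqrt{\pi/2}]$. Agents with $v=0$ may be assigned any weight in this interval. Since utilities are nonnegative,
$$M(x,y)=\mathbb E[\kappa\,(u(x)-u(y))]\le\sqrt{\pi/2}\;U(x)-\ell(\eta)\,U(y).$$
Take $y$ optimal and average over $x\sim p$. The left side is then at least $-\varepsilon$, which proves (a).

**Part (b).** For $c>0$, the *$c$-rescaling* of an agent $(v,b)$ has drift $v/\sqrt c$ and boundary $s\mapsto\sqrt c\,b(s/c)$. By Brownian scaling, her response has the law of $(z,ct)$. Rescaling thus preserves error rates.

Take two agents $(v_i,b_i)$, $i=1,2$, with $v_i>0$ and weights $\kappa_i$. Let
$$o_i(dt)=\mathbb P_i(z=1,dt)-\mathbb P_i(z=-1,dt).$$
By (1), this is a positive measure. It satisfies $\int t^{-1/2}o_i(dt)=\kappa_iv_i$.

Form a population with one group of supporters for each alternative:

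- Supporters of $x$ are $c$-rescalings of agent 1, with $c$ distributed according to the measure $o_2$. They have utility $v_1/\sqrt c$ for $x$ and zero for everything else.
- Supporters of each $y\neq x$ are $c$-rescalings of agent 2, with $c$ distributed according to the measure $o_1$. They have utility $v_2/\sqrt c$ for $y$ and zero for everything else.

Each agent uses her rescaled boundary on all pairs. Normalize the total mass to one. Then
$$\frac{U(x)}{U(y)}=\frac{v_1\cdot\kappa_2v_2}{v_2\cdot\kappa_1v_1}=\frac{\kappa_2}{\kappa_1}.$$
On a pair $(x,y)$, and for every bounded $f$, the expectation $\mathbb E[zf(t)]$ is proportional to
$$\iint f(ct)\,o_1(dt)\,o_2(dc)-\iint f(ct)\,o_2(dt)\,o_1(dc)=0.$$
So $z$ is a fair coin independent of $t$. By symmetry, the same holds on pairs that do not contain $x$.

Response times have one law $Q$ on pairs that contain $x$, and one law $Q'$ on the other pairs. Neither law depends on $x$. If $|\mathcal A|=2$, the data are therefore already independent of $x$.

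If $|\mathcal A|>2$, add an equal mass of agents with $u\equiv0$. Give them deadlines distributed as $Q'$ on pairs that contain $x$, and as $Q$ on the others. On every pair, the data are now a fair coin and an independent time with law $(Q+Q')/2$. This is the population $\Pi_x$.

Let agent 1 use a deadline with error rate $\eta$. Let agent 2 use a constant boundary with $b_2v_2$ small. By Theorem 1, $\kappa_2/\kappa_1$ can be made arbitrarily close to $D(\eta)$.

Any rule returns the same lottery on all the populations $\Pi_x$, and this lottery gives some $x$ probability at most $1/|\mathcal A|$. In that $\Pi_x$ we have $U(p)/U(x)\le1/|\mathcal A|+1/D'$. Now let $|\mathcal A|\to\infty$ and $D'\uparrow D(\eta)$.

**Part (c).** Substituting $k=\beta s$ in (4) gives
$$\kappa\le\sqrt{2/\pi}\int_0^\infty e^{-\beta(\sqrt{1+s^2}-1)}ds,$$
which tends to zero as $\beta\to\infty$. Use the construction above with two constant boundaries and $b_1v_1$ large. In the resulting populations, $|bv|$ takes only two values and $b^2$ has an exponential tail. $\square$

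### 5.2 Proofs From Section 4

Throughout, $j$ and $k$ range over the odd positive integers, and
$$\chi(j)=(-1)^{(j-1)/2},\qquad\alpha=v^2/2,\qquad\lambda=\pi^2/(8b^2).$$
We use classical formulas for the exit time of Brownian motion from an interval (see Biane, Pitman and Yor, 2001). One response has density $\frac12e^{zbv-\alpha t}\varphi_b(t)$, where
$$\varphi_b(t)=\frac{4\lambda}\pi\sum_j\chi(j)\,j\,e^{-\lambda j^2t}=\frac{2b}{\sqrt{2\pi t^3}}\,e^{-b^2/2t}J(b^2/t).\tag{5}$$
Here, by Jacobi's identity,
$$J(w)=\sum_j\chi(j)\,j\,e^{-(j^2-1)w/2}=\prod_{m\ge1}(1-e^{-4mw})^3,\qquad\operatorname{Re}w>0.\tag{6}$$
Moreover, for $\operatorname{Re}s\geq0$,
$$\int_0^\infty e^{-st}\varphi_b(t)\,dt=\prod_{l\text{ odd}}\Big(1+\frac s{\lambda l^2}\Big)^{-1}.\tag{7}$$

#### Proof of Theorem 3

Let $\nu$ be the difference of two type distributions that generate the same law of responses. We have $\lambda\sum_jje^{-\lambda j^2t}\le C/t$, uniformly in $\lambda$. Together with the moment condition, this justifies all the interchanges of sums and integrals below.

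**Reduction to an identity between measures.** In case (a), fix two choices with sum $Z\in\{-2,2\}$, and put $(s_1,s_2)=(t_1,t_2)$. Set $\omega=0$ and $L_{jk}=1$.

In case (b), fix three choices with sum $Z\in\{-1,1\}$, and fix $\omega\in\mathbb R$. Put $s_1=t_1-t_3$ and $s_2=t_2-t_3$. Restrict to $s_1,s_2>0$ and weight the observations by $e^{i\omega t_3}$. Integrating over the third decision time produces the factors
$$L_{jk}=\int_0^\infty\varphi_b(s)\,e^{-(3\alpha+\lambda(j^2+k^2)-i\omega)s}\,ds.$$
By (7), these factors are nonzero. Their modulus is at most one and decreases in $j^2+k^2$. In both cases, then, $L_{31}\neq0$ and $|L_{jk}|\le|L_{31}|\le 1$ for all $j>k$.

Let $\mu$ be the image of $\lambda^2e^{Zbv+i\omega t_0}\nu$ under the map to $(\alpha,\lambda)$. By (5), equality of the observed densities says that
$$\sum_{j,k}\chi(j)\chi(k)\,jk\int e^{-(\alpha+j^2\lambda)s_1-(\alpha+k^2\lambda)s_2}L_{jk}\,d\mu=0,\qquad s_1,s_2>0 .$$
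Write $A_{jk}(\alpha,\lambda)=(\alpha+j^2\lambda,\ \alpha+k^2\lambda)$. Uniqueness of Laplace transforms gives
$$\sum_{j,k}\chi(j)\chi(k)\,jk\,(A_{jk})_\#(L_{jk}\mu)=0.\tag{8}$$

**One term dominates.** Restrict (8) to the points $(p,q)$ with $p>q$. Only terms with $j>k$ remain. Isolate the term $(3,1)$, whose map $A_{31}$ is injective. Take total variations and integrate the function $(8/(p-q))^5$.

Put $I=\int\lambda^{-5}|L_{31}|\,d|\mu|$, which is finite by the moment condition. We obtain
$$3I\le I\sum_{j>k,\ (j,k)\ne(3,1)}jk\,\Big(\frac8{j^2-k^2}\Big)^5.$$
Write $j-k=2r$ and $j+k=2s$. Then $jk\le s^2$, and $s\ge3$ in every term. The sum is thus at most
$$32\sum_{r\ge1}r^{-5}\sum_{s\ge3}s^{-3}<2.6.$$
Hence $I=0$, and so $\mu=0$.

**Recovering the types.** The pair $(\alpha,\lambda)$ determines $(|v|,b)$. The two values of $Z$ give two linearly independent equations for the contributions of $v$ and $-v$ when $v\neq0$. Hence the $(v,b)$-marginal of $e^{i\omega t_0}\nu$ vanishes. This proves (a). Letting $\omega$ vary and using uniqueness of Fourier transforms proves (b). $\square$

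#### Proof of Proposition 1

We use two lemmas, both proved in the appendix. Write $\hat\mu(\sigma)=\int e^{-\sigma\zeta}\mu(d\zeta)$.

**Lemma 3.** *Let $q$ be entire, with $|q(s)|\le Ae^{A|s|}$. Suppose that $|q|\le A\varepsilon$ on a nondegenerate bounded real interval, where $0<\varepsilon\le1$. For every $\delta>0$, we have $|q|\le C\varepsilon^{1-\delta}$ on any bounded set. The constant depends only on $A$, $\delta$, the interval and the set.*

**Lemma 4.** *Let $a,\sigma_0>0$ and $0<\theta<\pi/4$. Define the closed sectors*
$$\mathcal U=a+\{|\arg\zeta|\le\tfrac\pi2-\tfrac\theta2\},\qquad\Gamma=\sigma_0+\{|\arg\sigma|\le\theta\}.$$
*Let $\mu$ be a finite signed measure with compact support in $(a,\infty)$, and suppose that $|\hat\mu(\sigma)|\le Me^{-2a\operatorname{Re}\sigma}$ on $\Gamma$. If $f$ is holomorphic near $\mathcal U$ and $|f(\zeta)|\le|\zeta|^{-1/2}$ on $\mathcal U$, then*
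$$|\widehat{f\mu}(\sigma)|\le C_1Me^{-2a\operatorname{Re}\sigma}\quad\text{on }\Gamma,$$
*where $C_1$ depends only on $a$ and $\theta$.*

By homogeneity, assume $\|\nu\|\le1$ and $\|P\nu\|_1\le\varepsilon$, with $0<\varepsilon\le1$. It suffices to prove $|\int v\,d\nu|\le C\varepsilon^{1-4\delta}$ for every small $\delta$. Set
$$\theta=\delta\pi/16,\qquad a=\delta b_0^2/2.$$
Constants below depend only on $\delta$ and $K$.

The plan is to fix the total time $T$ of the two responses. The way $T$ is split between them then depends only on $b$, and we use this to recover weighted averages of functions of $b$.

**Step 1: a pointwise bound on the data.** Subtracting the density for two choices of $-1$ from the density for two choices of $1$ shows that
$$F(t_1,t_2)=\int\sinh(2bv)\,e^{-\alpha(t_1+t_2)}\varphi_b(t_1)\varphi_b(t_2)\,d\nu$$
has $L^1$ norm at most $2\varepsilon$. This function is holomorphic for $\operatorname{Re}t_1,\operatorname{Re}t_2>0$. By (5), $|\varphi_b(t)|\le Ce^{-c(|t|+1/|t|)}$ for $|\arg t|\le\pi/4$.

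Consider the Fourier transform of $e^{u_1+u_2}F(e^{u_1},e^{u_2})$ at a frequency $\xi$. It is bounded by $2\varepsilon$. By shifting contours, it is also bounded by $Ce^{-\pi\|\xi\|_1/4}$. It is therefore bounded by $C\varepsilon^{1-\delta}e^{-\delta\pi\|\xi\|_1/4}$. Fourier inversion gives
$$|t_1t_2F(t_1,t_2)|\le C\varepsilon^{1-\delta}\qquad\text{whenever }|\arg t_1|,|\arg t_2|\le2\theta.\tag{9}$$

**Step 2: the data approximate a Laplace transform.** Fix $T\ge1$. Let $\mu_T$ be the image of
$$b\sinh(2bv)\,e^{-\alpha T}\varphi_b(T)\,\nu$$
under the map to $\zeta=b^2$. Then $\|\mu_T\|\le C$. Take $\sigma_0$ large, depending only on $\delta$ and $K$. For $\sigma\in\Gamma$, set
$$t=\frac T2\Big(1-\sqrt{1-\frac4{2T\sigma+1}}\Big),\qquad\text{so that}\qquad\frac1{2t}+\frac1{2(T-t)}-\frac1{2T}=\sigma .$$
Uniformly in $T\geq1$, we have $1/(2t)=\sigma+O(1/|\sigma|)$. For large $\sigma_0$ it follows that
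$$|t|\le1/\sigma_0,\qquad|\arg t|\le2\theta,\qquad|\arg(T-t)|\le\theta/4.$$

Let $B(\zeta)=J(\zeta/(T-t))/J(\zeta/T)$ and $\sigma_j=\sigma+(j^2-1)/(2t)$. By (5) and (6),
$$R(\sigma):=\tfrac12\sqrt{2\pi t^3}\,(1-t/T)^{3/2}F(t,T-t)=\sum_j\chi(j)\,j\,\widehat{B\mu_T}(\sigma_j).\tag{10}$$
We can write
$$\sigma_j=\sigma_0+j^2(\sigma-\sigma_0)+(j^2-1)\big(\sigma_0+O(1/\sigma_0)\big).$$
Hence $\sigma_j\in\Gamma$. Also $\operatorname{Re}(\sigma_j-\sigma)\ge(j^2-1)\sigma_0/2$.

The product in (6) gives
$$\Big|\frac{J'(w)}{J(w)}\Big|\le12\sum_{m\ge1}\frac m{e^{4m\operatorname{Re}w}-1}\le\frac C{(\operatorname{Re}w)^2}.$$
For $\zeta\in\mathcal U$ and $T'$ on the segment from $T$ to $T-t$, we have $|\arg(\zeta/T')|\le\pi/2-\theta/4$. Thus $|\partial_{T'}\log J(\zeta/T')|\le C/|\zeta|$. Integrating along the segment gives
$$|B(\zeta)-1|\le\frac{C}{\sigma_0|\zeta|}\qquad\text{on }\mathcal U,$$
where $C$ does not depend on $\sigma_0$.

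**Step 3: inversion.** Let $M=\sup_{\sigma\in\Gamma}e^{2a\operatorname{Re}\sigma}|\hat\mu_T(\sigma)|$. This is finite because $2a<b_0^2$. Apply Lemma 4 to $B-1$ in each term of (10). For $\sigma_0$ large enough,
$$e^{2a\operatorname{Re}\sigma}\,|R(\sigma)-\hat\mu_T(\sigma)|\le CM\Big(\frac1{\sigma_0}+\sum_{j\ge3}je^{-a(j^2-1)\sigma_0}\Big)\le\frac M2 .$$
We now fix such a $\sigma_0$.

By (9), $|R(\sigma)|\le C\varepsilon^{1-\delta}$. The right side of (10) also gives $|R(\sigma)|\le Ce^{-b_0^2\operatorname{Re}\sigma}$. A weighted geometric mean of these two bounds yields
$$|R(\sigma)|\le C\varepsilon^{1-2\delta}e^{-2a\operatorname{Re}\sigma}.$$
Hence $M\le C\varepsilon^{1-2\delta}+M/2$, and so $M\le C\varepsilon^{1-2\delta}$.

Let $f$ be as in Lemma 4. The entire function $\widehat{f\mu_T}$ is then $O(\varepsilon^{1-2\delta})$ on $[\sigma_0,\sigma_0+1]$. Applying Lemma 3 at the origin gives
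$$\Big|\int f\,d\mu_T\Big|\le C\varepsilon^{1-3\delta},\qquad\text{uniformly in }T\ge1.\tag{11}$$

**Step 4: reconstructing the drift.** Define
$$\psi(\zeta,T)=\frac2{\sqrt{2\pi T^3}}\sum_j\Big(\frac{4j^2\zeta}T-1\Big)e^{-2j^2\zeta/T}=\frac{\pi^2}{8\zeta^{3/2}}\sum_{m\ge1}(-1)^{m+1}m^2e^{-\pi^2m^2T/(8\zeta)}.$$
The two series agree by Poisson summation. For $v\neq0$, the $j$th term of the first series has Laplace transform $2|v|e^{-2jb|v|}$ at $\alpha$. Therefore
$$\int_0^\infty e^{-\alpha T}\psi(b^2,T)\,dT=\frac{v}{\sinh(2bv)}.$$
It follows that
$$\int v\,d\nu=\int_0^\infty I(T,T)\,dT,\qquad I(T,T'):=\int\psi(b^2,T)\sinh(2bv)\,e^{-\alpha T'}d\nu .$$
For $T'\ge1$, we can write $I(T,T')=\int f\,d\mu_{T'}$, where
$$f(\zeta)=\zeta^{-1/2}\,\frac{\psi(\zeta,T)}{\varphi_{\sqrt\zeta}(T')}.$$
This function is holomorphic for $\operatorname{Re}\zeta>0$, because $J$ has no zeros there. So (11) applies whenever the ratio $\psi/\varphi$ is bounded on $\mathcal U$. We consider two cases.

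*Case $T\ge1$.* Take $T'=T$. The quantity $\sqrt\zeta\,\psi/\varphi$ depends only on $w=\zeta/T$. In the sector $|\arg w|\le\pi/2-\theta/2$, the two pairs of series show that it tends to $\pi/4$ as $w\to0$, and to $0$ as $|w|\to\infty$. It is therefore bounded. Since $|\zeta|\ge a$ on $\mathcal U$, the ratio $\psi/\varphi$ is bounded uniformly in $T$.

Thus $|I(T,T)|\le C\varepsilon^{1-3\delta}$. The second series for $\psi$ also gives $|I(T,T)|\le Ce^{-cT}$. Together these imply
$$|I(T,T)|\le C\varepsilon^{1-4\delta}e^{-\delta cT}.$$

*Case $T<1$.* Take $T'\in[1,2]$. On $\mathcal U$, uniformly in $T$ and $T'$,
$$|\psi(\zeta,T)|\le C|\zeta|e^{-\operatorname{Re}\zeta},\qquad|\varphi_{\sqrt\zeta}(T')|\ge c|\zeta|^{1/2}e^{-\operatorname{Re}\zeta/2}.$$
The ratio is again bounded, so $|I(T,T')|\le C\varepsilon^{1-3\delta}$ for $T'\in[1,2]$. The function $I(T,\cdot)$ is entire and bounded by $Ce^{V^2|T'|/2}$. Lemma 3 gives $|I(T,T)|\le C\varepsilon^{1-4\delta}$.

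Integrating over $T$ completes the proof. $\square$

#### Proof of Theorem 4

Apply Proposition 1 with exponent $\delta/(1+\delta)$, followed by the weighted arithmetic–geometric mean inequality. For every $\nu$, this gives
$$\int v\,d\nu\le\Lambda\|P\nu\|_1+\tfrac\varepsilon2\|\nu\|,\qquad\Lambda=C\varepsilon^{-\delta}.\tag{12}$$
Consider the convex subset of $C(K)$ formed by the functions
$$(v,b)\mapsto\mathbb E_{v,b}[h]+e(v,b),\qquad|h|\le\Lambda,\quad e\in C(K),\quad|e|\le\varepsilon/2.$$
Its support function at $\nu$ is the right side of (12). By the Hahn–Banach theorem, the function $(v,b)\mapsto v$ lies in its closure. Hence some $h$ with $|h|\le\Lambda$ has bias at most $\varepsilon$ throughout $K$.

The average of $h$ over $n$ agents has mean squared error at most $\Lambda^2/n+\varepsilon^2$. Taking $\varepsilon=n^{-1/2}$ gives the stated rate. $\square$

## A Omitted Proofs

### A.1 Proof of Lemma 2

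Put $a=vy$, $R=r(k)y$, $u=a^2/R^2$ and $\gamma=a\coth a\ge1$. Differentiation gives
$$-\partial_kH=\frac{\sinh a}{\cosh R}\cdot\frac{\gamma\sqrt{1-u}}{\sqrt{1-\sinh^2a/\sinh^2R}}.$$
It therefore suffices to show that $\sinh^2a/\sinh^2R\ge1-\gamma(1-u)$.

We use the product formula for $\sinh$ and the expansion $\gamma-1=2a^2\sum_{m\ge1}(a^2+m^2\pi^2)^{-1}$. They give
$$\frac{\sinh^2a}{\sinh^2R}=u\prod_{m\ge1}\Big(1-\frac{R^2-a^2}{R^2+m^2\pi^2}\Big)^2\ge u\Big(1-2\sum_{m\ge1}\frac{R^2-a^2}{a^2+m^2\pi^2}\Big)=u-(1-u)(\gamma-1).$$
The last expression equals $1-\gamma(1-u)$. $\square$

### A.2 Proof of Lemma 3

Consider a disc of radius $L$ centered at the origin, slit along the given interval. Planar Brownian motion hits the interval almost surely. The harmonic measure of the outer circle therefore tends to zero as $L\to\infty$, uniformly on bounded sets.

Choose $L$ so that this measure is at most $\delta$ on the given set. The maximum principle for the subharmonic function $\log|q|$ then gives $|q|\le Ae^{AL}\varepsilon^{1-\delta}$ on that set. $\square$

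### A.3 Proof of Lemma 4

Since $f$ decays at infinity, Cauchy's formula gives, for $\zeta$ in the support of $\mu$,
$$f(\zeta)=\frac1{2\pi i}\int_{\partial\mathcal U}\frac{f(\xi)}{\xi-\zeta}\,d\xi .$$
For a boundary point $\xi=a+re^{\pm i(\pi-\theta)/2}$, consider the ray $\rho=se^{\pm i\theta}$, $s\ge0$, with the same sign. On this ray,
$$\operatorname{Re}(\rho\xi)=as\cos\theta-rs\sin(\theta/2).$$
Hence $(\zeta-\xi)^{-1}=\int e^{-\rho(\zeta-\xi)}d\rho$, and the integral converges absolutely. Since $\sigma+\rho\in\Gamma$ whenever $\sigma\in\Gamma$,
$$\Big|\int\frac{e^{-\sigma\zeta}}{\zeta-\xi}\,\mu(d\zeta)\Big|=\Big|\int e^{\rho\xi}\,\hat\mu(\sigma+\rho)\,d\rho\Big|\le\frac{Me^{-2a\operatorname{Re}\sigma}}{a\cos\theta+r\sin(\theta/2)}.$$
Multiply by $|f(\xi)|\le|\xi|^{-1/2}$ and integrate over the two boundary rays. The resulting integral in $r$ is finite and depends only on $a$ and $\theta$. $\square$
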